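# One Cohen real makes every Whitehead group of size at most the continuum free

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergfalk, Lambie-Hanson and Šaroch proved that an abelian group with a nonfree subgroup of size $\kappa$ is not Whitehead after $\kappa$ Cohen reals are added. We show that after a *single* Cohen real is added to any model of ZFC, every Whitehead group of size at most $2^{\aleph_0}$ is free, whether or not it lies in the ground model. Likewise, $\kappa$ Cohen reals suffice for all groups of size at most $\kappa^{\aleph_0}$. The continuum cannot be replaced by its successor, and the Cohen real cannot be replaced by a random real. We also prove the conjecture of Bergfalk, Lambie-Hanson and Šaroch relating forcing to condensed Ext.

## 1. Introduction

All groups are abelian, and $\operatorname{Ext}=\operatorname{Ext}^1_{\mathbb Z}$. A group $A$ is *Whitehead* if $\operatorname{Ext}(A,\mathbb Z)=0$. Stein proved that countable Whitehead groups are free. Shelah [S1] proved that the freeness of all Whitehead groups is independent of ZFC.

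For infinite $\kappa$, let $\operatorname{Add}(\omega,\kappa)$ be the poset of finite partial functions from $\kappa$ to $2$. For $\kappa=\omega$ this is the forcing that adds one Cohen real. Write $S(\mathbb B)$ for the Stone space of a Boolean algebra $\mathbb B$, and $S_\kappa$ for the Stone space of the completion of $\operatorname{Add}(\omega,\kappa)$. The internal Ext of condensed abelian groups is written $\underline{\operatorname{Ext}}^1$.

### Previous results

* Mekler and Shelah [MS, Lemma 2] proved that $\operatorname{Add}(\omega,\kappa)$ forces every coseparable group of size less than $\kappa$ to be free. This includes the Whitehead groups of size less than $\kappa$. They also showed that fewer Cohen reals suffice for certain subgroups of $p$-adic completions of smaller free groups [MS, Theorem 7].
* Bergfalk, Lambie-Hanson and Šaroch [BLS, Theorem 1.3] proved the following. If $\kappa$ is the least size of a nonfree subgroup of $A$, then $\operatorname{Add}(\omega,\kappa)$ forces that $A$ is not Whitehead, and $\underline{\operatorname{Ext}}^1(\underline A,\underline{\mathbb Z})(S_\kappa)\ne0$. The second conclusion holds at every extremally disconnected compact space of weight at least $\kappa$ [BLS, Corollary 11.2].
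* Unger and Wei [UW] recently gave a new proof that, for $|A|=\kappa$, three conditions are equivalent: $A$ is free; $\underline{\operatorname{Ext}}^1(\underline A,\underline{\mathbb Z})(S_\kappa)=0$; and $\operatorname{Add}(\omega,\kappa)$ forces $A$ to be Whitehead.

For general groups, these forcing results need at least as many Cohen reals as the least size of a nonfree subgroup.

### New results

Call a complete Boolean algebra $\mathbb B$ an **$\omega$-limit** if it has complete subalgebras $\mathbb B_0\subseteq\mathbb B_1\subseteq\cdots$ with dense union, such that each $\mathbb B_n$ forces the quotient $\mathbb B/\dot G_n$ to be infinite. Call a poset nontrivial if it has two incompatible conditions. The completions of the following posets are $\omega$-limits.

* Any finite support product of infinitely many nontrivial posets. (Write the index set as an increasing union of countably many coinfinite sets.) This includes $\operatorname{Add}(\omega,\kappa)$ for every $\kappa\geq\omega$.
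* Any finite support iteration of nontrivial posets whose length has cofinality $\omega$. No chain condition is required.

For a countable group $M$, call $A$ **$M$-filtered** if $A$ is the union of a continuous well-ordered chain of subgroups, starting at $0$, whose successive quotients $C$ are countable and satisfy $\operatorname{Ext}(C,M)=0$. By Stein's theorem, $\mathbb Z$-filtered means free.

**Theorem A.** *The following holds in every generic extension by an $\omega$-limit, and in particular after adding one Cohen real. If $M$ is countable, $|A|\le2^{\aleph_0}$ and $\operatorname{Ext}(A,M)=0$, then $A$ is $M$-filtered. In particular, every Whitehead group of size at most $2^{\aleph_0}$ is free.*

Here $A$ and $M$ range over all groups of the extension, and $2^{\aleph_0}$ is computed there.

**Corollary B.**

1. *If $A$ has a nonfree subgroup of size at most $\kappa^{\aleph_0}$, then $\operatorname{Add}(\omega,\kappa)$ forces that $A$ is not Whitehead. The three conditions of Unger and Wei are equivalent whenever $|A|\le\kappa^{\aleph_0}$.*
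2. *Suppose $V$ is an extension of $L$ by a ccc poset of size at most $(2^{\aleph_0})^V$. After one Cohen real is added to $V$, all Whitehead groups, of every size, are free.*

Part (2) applies to the usual model of $\mathsf{MA}+2^{\aleph_0}=\aleph_2$ built over $L$. So one Cohen real can reverse the answer to Whitehead's problem.

The next theorem shows that the size bound is optimal, for every regular value of the continuum.

**Theorem C.** *Assume $V=L$, and let $\lambda$ be regular and uncountable. There is a cofinality-preserving extension, with no new sequences of ordinals of length less than $\lambda$, which contains a nonfree group $A$ of size $\lambda^+$ with $\operatorname{Ext}(A,\mathbb Z^{(\lambda)})=0$. Over that model, whenever $\kappa^{\aleph_0}=\lambda$, the poset $\operatorname{Add}(\omega,\kappa)$ forces that $A$ is a nonfree Whitehead group of size $(2^{\aleph_0})^+$.*

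One can take $\kappa=\lambda$, or take $\kappa=\omega$ and $\lambda=\omega_1$. Random reals behave differently from Cohen reals.

**Theorem D.**

1. *If $\kappa$ is uncountable, then after adding $\kappa$ random reals the conclusion of Theorem A holds for all $A$ of size at most $\kappa$.*
2. *Under $\mathsf{MA}_{\omega_1}$, there is a group of size $\aleph_1$ which is nonfree and Whitehead after adding one random real.*

Finally, a short argument needed for Theorem C also proves Conjecture 13.1 of [BLS].

**Proposition E.** *Let $\mathbb B$ be a complete Boolean algebra. If some condition of $\mathbb B$ forces that $A$ is not Whitehead, then $\underline{\operatorname{Ext}}^1(\underline A,\underline{\mathbb Z})(S(\mathbb B))\neq0$.*

### Method

The arguments in [MS, BLS, UW] use the fact that a name for an integer depends on only countably many of the Cohen coordinates. With one Cohen real this gives no information. We replace the coordinates by independent families of size continuum in the quotients $\mathbb B/G_n$. Divisibility of $\mathbb Q/\mathbb Z$ lets us assign to each name, additively, a finitely supported vector of coefficients along each of these families. This gives a useful notion of countable support.

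Lemma 2.1 is a form of Shelah's analysis of nonfree groups by $\lambda$-systems (see [EM, ES]). Lemma 2.2 rests on Banach's open mapping argument. Section 5 adapts Shelah's method of forcing uniformization without adding reals [S2]. Standard forcing facts are in [J].

## 2. Reduction to a combinatorial principle

This section works in ZFC. Fix a countable group $M$. We use three facts.

* **(F1)** Subgroups of $M$-filtered groups are $M$-filtered. To see this, intersect the chain with the subgroup; the condition $\operatorname{Ext}(C,M)=0$ passes to subgroups of $C$.
* **(F2)** The union of a continuous chain that starts at $0$ and has $M$-filtered successive quotients is $M$-filtered. To see this, refine the chain.
* **(F3)** If $|A|$ is singular and all subgroups of $A$ of smaller size are $M$-filtered, then $A$ is $M$-filtered. This is Shelah's singular compactness theorem for modules filtered by a set of countably presented modules; see [E2] or [GT, Chapter 7].

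A *presentation* is a pair $(X,T)$, where $T$ is a linearly independent subset of the free group $\mathbb Z^{(X)}$. It presents $A=\mathbb Z^{(X)}/\langle T\rangle$. Write $t=\sum_x t_xx$ for $t\in T$, and identify $M^X$ with $\operatorname{Hom}(\mathbb Z^{(X)},M)$. Then $\operatorname{Ext}(A,M)$ is the cokernel of
$$M^X\longrightarrow M^T,\qquad \psi\longmapsto(\psi(t))_{t\in T}.$$
Powers of the discrete group $M$ carry the product topology. Call the presentation *dense* if this map has dense image.

A *block* of $(X,T)$ is a pair $(Y,U)$ of countable sets $Y\subseteq X$ and $U\subseteq T$ such that
$$h:M^Y\to M^U,\qquad h(g)(t)=\sum_{x\in Y}t_xg(x),$$
has dense image but is not onto. In particular $U\ne\emptyset$. The *boundary* of the block is
$$\partial(Y,U)=\Big(\bigcup_{t\in U}\operatorname{supp}t\Big)\setminus Y.$$
We write $[I]^{\le\omega}$ for the set of countable subsets of $I$.

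**Lemma 2.1.** *Let $(X,T)$ be a dense presentation of a group $A$ that is not $M$-filtered. Then there are blocks $(Y_i,U_i)$, $i\in I$, with the $U_i$ pairwise disjoint, such that for every $L:X\to[I]^{\le\omega}$ there is $i\in I$ with*
$$i\notin L(x)\quad\text{for all }x\in\partial(Y_i,U_i).$$

*Proof.* We use induction on $\kappa=|X|$. If $X$ is countable, then $\operatorname{Ext}(A,M)\neq0$. So $(X,T)$ is itself a block. Its boundary is empty, so this one block suffices.

Suppose $\kappa$ is uncountable. For $W\subseteq X$, let $T_W=T\cap\mathbb Z^{(W)}$, and let $A_W$ be the subgroup of $A$ generated by the image of $W$. Call $W$ *closed* if
$$\langle T\rangle\cap\mathbb Z^{(W)}=\langle T_W\rangle\quad\text{and}\quad A_W\text{ is pure in }A.$$
The empty set is closed, and so are unions of chains of closed sets. By closing off in $\omega$ steps, every $W$ is contained in a closed set of size at most $|W|+\aleph_0$.

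Let $W\subseteq W'$ be closed, and let $\rho:\mathbb Z^{(W')}\to\mathbb Z^{(W'\setminus W)}$ be the projection. Since $W$ is closed and $T$ is independent, $\rho$ is injective on $\langle T_{W'}\setminus T_W\rangle$. Thus
$$\big(W'\setminus W,\ \rho[T_{W'}\setminus T_W]\big)\tag{1}$$
is a presentation of $A_{W'}/A_W$.

We check that (1) is dense. Let $U\subseteq T_{W'}\setminus T_W$ be finite, and let $\varphi\in M^U$. Regard the relations $t=0$, for $t\in U$, as equations with constants in $A_W$ and unknowns outside $W$. They have a solution in $A$, and hence in $A_W$ by purity. So there is a homomorphism $r:\mathbb Z^{(X)}\to\mathbb Z^{(W)}$ that fixes $W$ and satisfies $r[U]\subseteq\langle U'\rangle$ for some finite $U'\subseteq T_W$. By density of $(X,T)$, choose $\psi\in M^X$ that agrees with $\varphi$ on $U$ and vanishes on $U'$. Then $g=\psi-\psi r$ vanishes on $W$, and $g(\rho t)=g(t)=\varphi(t)$ for $t\in U$, as required.

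Every block $(Y,\rho[U])$ of (1) lifts to a block $(Y,U)$ of $(X,T)$, and
$$\partial(Y,U)\subseteq W\cup\partial(Y,\rho[U]).\tag{2}$$

If $A_{W'}$ is not $M$-filtered for some closed $W'$ of size less than $\kappa$, apply the induction hypothesis to (1) with $W=\emptyset$, and we are done.

Otherwise, by (F1), all subgroups of $A$ of size less than $\kappa$ are $M$-filtered. Hence $|A|=\kappa$, and $\kappa$ is regular by (F3). Write $X$ as the union of a continuous increasing chain $(W_\alpha)_{\alpha<\kappa}$ of closed sets of size less than $\kappa$. By (F2), there is a stationary set $E\subseteq\kappa$ such that for each $\alpha\in E$ there is $\beta(\alpha)>\alpha$ for which $A_{W_{\beta(\alpha)}}/A_{W_\alpha}$ is not $M$-filtered. Intersecting $E$ with a club, we may assume that $\beta(\alpha)<\alpha'$ whenever $\alpha<\alpha'$ are in $E$.

For $\alpha\in E$, apply the induction hypothesis to (1) for $W_\alpha\subseteq W_{\beta(\alpha)}$. Index the resulting blocks by a set $I_\alpha$, with the sets $I_\alpha$ pairwise disjoint. Lift all these blocks to $(X,T)$ and put $I=\bigcup_{\alpha\in E}I_\alpha$. The sets $U_i$ are pairwise disjoint, because the sets $T_{W_{\beta(\alpha)}}\setminus T_{W_\alpha}$ are.

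Let $L:X\to[I]^{\le\omega}$. Since $\kappa$ is regular and uncountable, club many $\alpha$ satisfy
$$L(x)\subseteq\bigcup_{\gamma\in E\cap\alpha}I_\gamma\quad\text{for all }x\in W_\alpha.$$
Choose such an $\alpha$ in $E$. The induction hypothesis, applied to $x\mapsto L(x)\cap I_\alpha$, gives $i\in I_\alpha$ such that $i\notin L(x)$ for all $x$ in the boundary of the unlifted block. Also $i\notin L(x)$ for $x\in W_\alpha$. By (2), this $i$ is as required. ∎

**Lemma 2.2.** *There is a countable subgroup $\Gamma\le\operatorname{Hom}(M,\mathbb Q/\mathbb Z)$, depending only on $M$, with the following property. For every block $(Y,U)$ of a presentation $(X,T)$, there are a finite set $Y^*\subseteq Y$ and, for each $k<\omega$,*

* *an element $\theta_k\in M^U$,*
* *a finite set $s_k\subseteq\partial(Y,U)\cup Y^*$ and characters $\chi_{k,x}\in\Gamma$ for $x\in s_k$,*
* *elements $w_{k,l}\in\mathbb Q/\mathbb Z$ for $l\le k$, with $w_{k,k}\ne0$,*

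*such that:*

*(a) for each $t\in U$, we have $\theta_k(t)=0$ for all but finitely many $k$;*

*(b) if $\varepsilon\in2^\omega$ and $\psi\in M^X$ satisfy $\psi(t)=\sum_l\varepsilon(l)\theta_l(t)$ for all $t\in U$, then for every $k$,*
$$\sum_{x\in s_k}\chi_{k,x}(\psi(x))=\sum_{l\le k}\varepsilon(l)w_{k,l}.$$

*Proof.* There are only countably many pairs consisting of a finite integer matrix, viewed as a map $M^a\to M^b$, and a vector in $M^b$ outside its image. For each pair, choose a character $M^b\to\mathbb Q/\mathbb Z$ that kills the image but not the vector. Let $\Gamma$ be generated by the components of these characters.

Fix a block, with its map $h$. Write $Y$ and $U$ as increasing unions of finite sets $Y^n$ and $U^n$, with $Y^0=\emptyset$. Let $H_n$ be the closure of $h[\{g:g|Y^n=0\}]$. Thus $H_0=M^U$.

We claim that some $H_n$ is not open. Suppose they are all open, and let $\varphi\in M^U$. We can recursively choose $g_n\in M^Y$ vanishing on $Y^n$ so that
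$$\varphi-h(g_0+\dots+g_n)$$
lies in $H_{n+1}$ and vanishes on $U^{n+1}$. This is possible because the previous remainder lies in $H_n$, and the two requirements define a neighbourhood of $0$. The sum $g=\sum_ng_n$ converges, and $h(g)=\varphi$. So $h$ is onto, a contradiction.

Fix $n$ such that $H=H_n$ is not open, and put $Y^*=Y^n$. We choose $\theta_k$ and finite sets $F_k\subseteq U$ recursively. Since the subgroup $H$ is not open, there is $\theta_k\notin H$ vanishing on $U^k\cup\bigcup_{l<k}F_l$. This ensures (a). Since $H$ is closed, there is a finite $F_k$ such that $\theta_k|F_k$ is outside the projection of $H$ to $M^{F_k}$.

That projection is the image of a finite integer matrix, namely $(t_x)_{t\in F_k,\,x\in Y\setminus Y^*}$ with its zero columns removed. So there is a character
$$\Lambda_k(\theta)=\sum_{t\in F_k}\gamma_{k,t}(\theta(t)),\qquad\gamma_{k,t}\in\Gamma,$$
that kills $H$ but not $\theta_k$. By construction, $\Lambda_k(\theta_l)=0$ for $l>k$.

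Put
$$w_{k,l}=\Lambda_k(\theta_l),\qquad \chi_{k,x}=\sum_{t\in F_k}t_x\gamma_{k,t},\qquad s_k=\{x\in X:\chi_{k,x}\neq0\}.$$
Since $\Lambda_k$ kills $H$, we have $\chi_{k,x}=0$ for $x\in Y\setminus Y^*$. So $s_k$ is a finite subset of $\partial(Y,U)\cup Y^*$. Applying $\Lambda_k$ to the hypothesis of (b) gives its conclusion. ∎

**Definition 2.3.** A *test system* consists of sets $X$ and $I$, functions $\chi_m:\omega\to\mathbb Q/\mathbb Z$ for $m<\omega$, and, for each $i\in I$ and $k<\omega$:

* a finite set $s_{i,k}\subseteq X$ and numbers $m(i,k,x)<\omega$ for $x\in s_{i,k}$;
* elements $w_{i,k,l}\in\mathbb Q/\mathbb Z$ for $l\le k$, with $w_{i,k,k}\neq0$.

The system is *solvable* if for every $\varepsilon:I\times\omega\to2$ there is $\psi:X\to\omega$ such that
$$\sum_{x\in s_{i,k}}\chi_{m(i,k,x)}(\psi(x))=\sum_{l\le k}\varepsilon(i,l)\,w_{i,k,l}\qquad(i\in I,\ k<\omega).\tag{3}$$
For an infinite cardinal $\lambda$, let $(*_\lambda)$ be the following statement:

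> For every solvable test system with $|I|\le\lambda$, there is $L:X\to[I]^{\le\omega}$ such that, for each $i\in I$, infinitely many $x\in\bigcup_ks_{i,k}$ satisfy $i\in L(x)$.

**Proposition 2.4.** *Assume $(*_\lambda)$. If $M$ is countable, $|A|\le\lambda$ and $\operatorname{Ext}(A,M)=0$, then $A$ is $M$-filtered.*

*Proof.* Choose a presentation $(X,T)$ of $A$ with $|X|\le\lambda$. The map $M^X\to M^T$ is onto, so the presentation is dense. Suppose $A$ is not $M$-filtered, and take blocks $(Y_i,U_i)_{i\in I}$ from Lemma 2.1. Then $|I|\le|T|\le\lambda$.

Apply Lemma 2.2 to each block. Identify the underlying set of $M$ with a subset of $\omega$, enumerate $\Gamma$, and extend its members by $0$ to functions on $\omega$. This gives a test system.

The system is solvable. Given $\varepsilon$, define $\varphi\in M^T$ to be $\sum_l\varepsilon(i,l)\theta_{i,l}$ on $U_i$ and $0$ outside $\bigcup_iU_i$. Any preimage $\psi\in M^X$ of $\varphi$ satisfies (3).

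Take $L$ from $(*_\lambda)$. For each $i$, infinitely many $x\in\partial(Y_i,U_i)\cup Y_i^*$ satisfy $i\in L(x)$. Since $Y_i^*$ is finite, one of them lies in $\partial(Y_i,U_i)$. This contradicts the choice of the blocks. ∎

## 3. Proof of Theorem A

We use two theorems about an infinite complete Boolean algebra $\mathbb C$.

* Pierce [P] proved that $|\mathbb C|^{\aleph_0}=|\mathbb C|$.
* Balcar and Franěk [BF] proved that $\mathbb C$ has an independent family of size $|\mathbb C|$. Independence means that any finitely many distinct members, each taken as it is or complemented, have nonzero meet.

Let $(\mathbb B_n)$ witness that $\mathbb B$ is an $\omega$-limit. For a generic $G\subseteq\mathbb B$, put $G_n=G\cap\mathbb B_n$. The quotient $\mathbb B/G_n$ identifies $b$ and $b'$ when $p\wedge b=p\wedge b'$ for some $p\in G_n$. It is a complete Boolean algebra in $V[G_n]$, and $V[G]$ is a generic extension of $V[G_n]$ by it. Since $\bigcup_n\mathbb B_n$ is dense, every statement of the forcing language that is true in $V[G]$ is forced by a member of $G_n$, for all large $n$.

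**Lemma 3.1.** *Let $\nu=|\mathbb B|^V$. There is in $V$ an array $(b_{n,\xi}:n<\omega,\ \xi<\nu)$ of elements of $\mathbb B$ with the following property. For every generic $G$, we have $(2^{\aleph_0})^{V[G]}\le\nu$, and for every $n$ the family $(b_{n,\xi}:\xi<(2^{\aleph_0})^{V[G]})$ is independent in $\mathbb B/G_n$.*

*Proof.* In $V[G_n]$, let $\mu=|\mathbb B/G_n|$, so $\mu\le\nu$. Every real of $V[G]$ is named by an $\omega$-sequence of elements of $\mathbb B/G_n$ that lies in $V[G_n]$. Pierce's theorem in $V[G_n]$ therefore gives $(2^{\aleph_0})^{V[G]}\le\mu$.

By the Balcar–Franěk theorem, $V[G_n]$ contains a sequence $(a_{n,\xi})_{\xi<\nu}$ in $\mathbb B$ whose first $\mu$ terms are independent modulo $G_n$. By the maximum principle, choose $\mathbb B_n$-names $\dot a_{n,\xi}$ for such a sequence. In $V$, put
$$b_{n,\xi}=\bigvee_{b\in\mathbb B}\big(\|\dot a_{n,\xi}=\check b\|_{\mathbb B_n}\wedge b\big).$$
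Then $b_{n,\xi}$ equals $a_{n,\xi}$ modulo $G_n$. ∎

By Proposition 2.4, Theorem A follows from the next result.

**Theorem 3.2.** *Every $\omega$-limit forces $(*_{2^{\aleph_0}})$.*

*Proof.* Fix a generic $G$ and a solvable test system in $V[G]$ with $|I|\le2^{\aleph_0}$. We may assume that $X$ and $I$ are ordinals, with $I\le(2^{\aleph_0})^{V[G]}$. Fix names for the remaining data such that $1$ forces them to form a test system on $X$ and $I$. Solvability need not be forced by $1$.

**Step 1: choosing $\varepsilon$.** Work in $V$. For each $i\in I$, we define names $\dot\varepsilon(i,k)$ for elements of $2$ by recursion on $k$. Let $\dot d_{i,k}$ name the following finite list of data:

* $s_{i,k}$ and the numbers $m(i,k,x)$ for $x\in s_{i,k}$;
* the values $\chi_{m(i,k,x)}(a)$ for $x\in s_{i,k}$ and $a\le k$;
* $w_{i,k,l}$ for $l\le k$, and $\varepsilon(i,l)$ for $l<k$.

This list is forced to belong to $V$. For $n\ge k$, put
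$$c_n=\bigvee\{p\in\mathbb B_n:p\text{ decides }\dot d_{i,k}\}\in\mathbb B_n.$$
The $c_n$ increase, and their supremum is $1$ by density. Put $e_k=c_k$, and $e_n=c_n\wedge\neg c_{n-1}$ for $n>k$. Define $\dot\varepsilon(i,k)$ by
$$\|\dot\varepsilon(i,k)=1\|=\bigvee_{n\ge k}(e_n\wedge b_{n,i}).$$
Exactly one $e_n$ lies in $G$, and it lies in $G_n$. For this $n$, genericity gives a member of $G_n$ that decides $\dot d_{i,k}$. We have shown:

> **(†)** For all $i$ and $k$ there are $n\ge k$ and $p\in G_n$ such that $p$ decides $\dot d_{i,k}$ and forces "$\dot\varepsilon(i,k)=1$ if and only if $b_{n,i}\in\dot G$".

In $V[G]$, let $\psi$ solve (3) for $\varepsilon=\dot\varepsilon^G$. Choose a name $\dot\psi$ for it that is forced to be a function $X\to\omega$.

**Step 2: coefficients of names.** Let $D\in V$ be the group of $\mathbb B$-names for elements of $\mathbb Q/\mathbb Z$, modulo forced equality. It contains $\mathbb Q/\mathbb Z$ as the subgroup of constants. For $u\in\mathbb Q/\mathbb Z$ and $b\in\mathbb B$, let $u\mathbf 1_b\in D$ have value $u$ below $b$ and value $0$ below $\neg b$.

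Now work in $V[G]$. Let
$$N_n=\{f\in D:\text{some }p\in G_n\text{ forces }f=0\}.$$
This is a subgroup of $D$. Consider the homomorphism
$$j_n:\mathbb Q/\mathbb Z\oplus(\mathbb Q/\mathbb Z)^{(I)}\to D/N_n,\qquad(u,(u_i))\mapsto u+\sum_iu_i\mathbf 1_{b_{n,i}}+N_n.$$

It is injective. Suppose $p\in G_n$ forces $u+\sum_iu_i\mathbf 1_{b_{n,i}}=0$. By Lemma 3.1, $p$ is compatible with every assignment of truth values to the finitely many $b_{n,i}$ involved. Making all of them false gives $u=0$. Making exactly one of them true then gives $u_i=0$.

The domain of $j_n$ is divisible, so $j_n$ has a left inverse. Its second component gives a homomorphism
$$\pi_n:D\to(\mathbb Q/\mathbb Z)^{(I)}$$
that kills $N_n$ and all constants, and sends $u\mathbf 1_{b_{n,i}}$ to the vector with $u$ in coordinate $i$ and $0$ elsewhere.

**Step 3: the function $L$.** For $x\in X$ and $m<\omega$, let $f_{x,m}\in D$ be the name for $\dot\chi_m(\dot\psi(x))$. Define
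$$L(x)=\bigcup_{n,m<\omega}\operatorname{supp}\pi_n(f_{x,m}).$$
This is a countable subset of $I$.

Fix $i\in I$ and a finite set $Y\subseteq X$. It suffices to find $x\in\bigcup_ks_{i,k}\setminus Y$ with $i\in L(x)$.

Choose $k$ so large that $\psi(y)\le k$ for all $y\in Y$, and some $q\in G_k$ both decides $\dot\psi|Y$ and forces that all the equations (3) hold. Take $n\ge k$ and $p\in G_n$ from (†).

The condition $p\wedge q$ lies in $G_n$. It forces the $(i,k)$ equation and decides $\dot d_{i,k}$. Hence, for some constant $u$,
$$\sum_{x\in s_{i,k}}f_{x,m(i,k,x)}\equiv u+w_{i,k,k}\mathbf 1_{b_{n,i}}\pmod{N_n}.$$
For $x\in s_{i,k}\cap Y$, the same condition decides $\dot\psi(x)$ to be some $a\le k$, and it decides $\dot\chi_{m(i,k,x)}(a)$. So the terms with $x\in Y$ are constant modulo $N_n$. Applying $\pi_n$ and reading coordinate $i$ gives
$$\sum_{x\in s_{i,k}\setminus Y}\pi_n\big(f_{x,m(i,k,x)}\big)(i)=w_{i,k,k}\neq0.$$
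Thus $i\in L(x)$ for some $x\in s_{i,k}\setminus Y$. ∎

## 4. Proofs of Proposition E and Corollary B

For a complete Boolean algebra $\mathbb B$, let $\mathbb Z^{\mathbb B}$ be the group of $\mathbb B$-names for integers, modulo forced equality. An element is determined by countably many Boolean values, so $|\mathbb Z^{\mathbb B}|\le|\mathbb B|^{\aleph_0}$.

**Lemma 4.1.** *If $\operatorname{Ext}(A,\mathbb Z^{\mathbb B})=0$, then $\mathbb B$ forces that $A$ is Whitehead. This hypothesis holds whenever $\mathbb B$ is infinite and $\operatorname{Ext}(A,\mathbb Z^{(|\mathbb B|)})=0$.*

*Proof.* A presentation $(X,T)$ of $A$ remains a presentation in the extension. A name for a function $T\to\mathbb Z$ gives a function $T\to\mathbb Z^{\mathbb B}$ in $V$. By hypothesis, this extends to a homomorphism $\mathbb Z^{(X)}\to\mathbb Z^{\mathbb B}$. That homomorphism names the required extension $\mathbb Z^{(X)}\to\mathbb Z$.

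If $\mathbb B$ is infinite, Pierce's theorem gives $|\mathbb Z^{\mathbb B}|\le|\mathbb B|$. So $\mathbb Z^{\mathbb B}$ is a quotient of $\mathbb Z^{(|\mathbb B|)}$. The functor $\operatorname{Ext}(A,-)$ preserves surjections, which proves the second assertion. ∎

*Proof of Proposition E.* Put $S=S(\mathbb B)$. By [BLS, Lemma 11.1],
$$\underline{\operatorname{Ext}}^1(\underline A,\underline{\mathbb Z})(S)=\operatorname{Ext}(A,C(S,\mathbb Z)).\tag{4}$$
Suppose this group is zero. If $\mathbb B$ is finite, then $C(S,\mathbb Z)\cong\mathbb Z^{\mathbb B}$. If $\mathbb B$ is infinite, then $C(S,\mathbb Z)$ is free by Nöbeling's theorem [N], and its rank is $|\mathbb B|$. In both cases Lemma 4.1 shows that every condition forces $A$ to be Whitehead. ∎

*Proof of Corollary B.* (1) In the extension, the continuum is $(\kappa^{\aleph_0})^V$. Nonfree groups remain nonfree under ccc forcing [BLS, Lemma 6.2]. So the given subgroup is not Whitehead in the extension, by Theorem A. Subgroups of Whitehead groups are Whitehead, so $A$ is not Whitehead there either. Together with (4) and Proposition E, this gives the equivalence of the three conditions.

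(2) The final model is an extension of $L$ by a poset of size at most $2^{\aleph_0}$. Suppose it contains a nonfree Whitehead group $A$, of least possible size $\mu$. Theorem A gives $\mu>2^{\aleph_0}$, and $\mu$ is regular by (F3).

By (F1) and (F2), $A$ is the union of a continuous chain $(A_\alpha)_{\alpha<\mu}$ of smaller subgroups such that
$$E=\{\alpha:A_{\alpha+1}/A_\alpha\text{ is not free}\}$$
is stationary. By minimality of $\mu$, we have $\operatorname{Ext}(A_{\alpha+1}/A_\alpha,\mathbb Z)\ne0$ for $\alpha\in E$.

The forcing has size less than $\mu$, so $E$ contains a stationary set from $L$. Diamond on that set holds in $L$, and it is preserved by guessing names. Hence $\diamondsuit_\mu(E)$ holds. Shelah's diamond theorem [EM, §XII.1] states that, for such a chain, $\diamondsuit_\mu(E)$ together with $\operatorname{Ext}(A_{\alpha+1}/A_\alpha,\mathbb Z)\ne0$ for all $\alpha\in E$ implies $\operatorname{Ext}(A,\mathbb Z)\neq0$. This is a contradiction. ∎

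## 5. Proof of Theorem C

Assume $V=L$, and let $\lambda$ be regular and uncountable. By Jensen [Je], there is a stationary set $E\subseteq\lambda^+$ of ordinals of cofinality $\omega$ such that every limit $\beta<\lambda^+$ has a club disjoint from $E$. For $\delta\in E$, fix a strictly increasing cofinal map $\eta_\delta:\omega\to\delta$, and call its range the *ladder* at $\delta$. Distinct ladders have finite intersection.

**Lemma 5.1.** *For every $\beta<\lambda^+$, the ladders at the points $\delta\in E\cap\beta$ have pairwise disjoint cofinite subsets $\tau_\delta$.*

*Proof.* Use induction on $\beta$. To add one ladder at a successor step, remove its finite intersection from each earlier set. At a limit $\beta$, take a continuous cofinal sequence $(\beta_j)$ that avoids $E$, with $\beta_0=0$. For $\delta\in E\cap(\beta_j,\beta_{j+1})$, take the set given by the induction hypothesis at $\beta_{j+1}$ and remove its finitely many points below $\beta_j$. ∎

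A *colouring* is a function $c:E\times\omega\to\lambda$. A function $f:\lambda^+\to\lambda$ *uniformizes* $c$ if, for every $\delta\in E$, we have $f(\eta_\delta(n))=c(\delta,n)$ for all but finitely many $n$.

**Proposition 5.2.** *There is a $\lambda^+$-cc forcing which adds no sequences of ordinals of length less than $\lambda$ and forces that every colouring can be uniformized.*

*Proof.* For a colouring $c$, let $Q_c$ consist of the partial functions $q$ from $\lambda^+$ to $\lambda$, of size less than $\lambda$, such that for every $\delta\in E$ the set
$$\{n:\eta_\delta(n)\in\operatorname{dom}q\text{ and }q(\eta_\delta(n))\neq c(\delta,n)\}$$
is finite. Order $Q_c$ by reverse inclusion. Any point can be added to the domain of a condition. So can any one ladder, by using $c$ on its missing points. Thus the generic function uniformizes $c$. If two conditions agree on their common domain, their union is a condition.

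Suppose $\beta\in\lambda^+\setminus E$, and fix sets $\tau_\delta$ as in Lemma 5.1. For $a\subseteq\beta$, put
$$a^*=a\cup\bigcup\{\tau_\delta:\tau_\delta\cap a\ne\emptyset\}.$$
We need two observations.

1. A condition with domain $a\subseteq\beta$ extends to a condition with domain $a^*$. Use $c(\delta,\cdot)$ on the missing points of each $\tau_\delta$ that meets $a$.
2. Let $(q_j)$ be an increasing chain of conditions of limit length less than $\lambda$, with domains contained in $\beta$ and $(\operatorname{dom}q_j)^*\subseteq\operatorname{dom}q_{j+1}$. Then its union is a condition. Indeed, each $\tau_\delta$ either misses the domain of the union or lies in one $\operatorname{dom}q_j$.

In both cases the ladders at $\delta>\beta$ impose no restriction, because they meet $\beta$ in finite sets.

Let $(P_\gamma)_{\gamma\le\lambda^{++}}$ be an iteration of posets $Q_{\dot c_\xi}$ with supports of size less than $\lambda$. Call a condition *flat* if each of its coordinates is the check name of a ground model function. Identify a flat condition of $P_\gamma$ with a partial function from $\gamma\times\lambda^+$ to $\lambda$ of size less than $\lambda$. We prove by induction on $\gamma$:

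* $(\mathrm a_\gamma)$ The flat conditions are dense in $P_\gamma$.
* $(\mathrm b_\gamma)$ The intersection of fewer than $\lambda$ dense open subsets of $P_\gamma$ is dense.

Both parts use the following setting. Take $N\prec H(\Theta)$, for a large regular $\Theta$, of size $\lambda$, closed under sequences of length less than $\lambda$, and containing the relevant parameters. Then $\beta=N\cap\lambda^+$ is an ordinal of cofinality $\lambda$, so $\beta\notin E$. Fix the operation $a\mapsto a^*$ for this $\beta$. For a flat $q\in N$, put
$$q^*=\{(\xi,\alpha):\alpha\in(\operatorname{dom}q(\xi))^*\}.$$
This is a subset of $N$ of size less than $\lambda$, so $q^*\in N$.

Suppose $(q_j)$ is an increasing chain of flat conditions in $N$, of limit length less than $\lambda$, with $q_j^*\subseteq\operatorname{dom}q_{j+1}$. Then its union $q$ belongs to $N$ and is a flat condition. To see that it is a condition, use induction on the coordinate $\xi$. The condition $q|\xi$ extends every $q_j|\xi$, so by observation 2 it forces $q(\xi)\in Q_{\dot c_\xi}$.

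*Proof of $(\mathrm b_\gamma)$ from $(\mathrm a_\gamma)$.* Let $p\in P_\gamma$, and let $(D_j)_{j<\mu}$ be dense open sets, where $\mu<\lambda$. Take $N$ containing these objects, and start with a flat $q_0\le p$ in $N$. Given $q_j$, apply observation 1 at each coordinate, then extend into $D_j$, and then extend to a flat condition. This gives a flat $q_{j+1}\le q_j$ in $D_j$ whose domain contains $q_j^*$. By elementarity it can be chosen in $N$. Take unions at limits. Then $q_\mu\le p$ lies in every $D_j$.

*Proof of $(\mathrm a_\gamma)$ from the earlier cases.* Let $p\in P_\gamma$. If $\gamma=\xi+1$, use $(\mathrm b_\xi)$ to decide $p(\xi)$, and then use $(\mathrm a_\xi)$. If $\operatorname{cf}\gamma\ge\lambda$, the support of $p$ is bounded in $\gamma$, so an earlier case applies.

Otherwise, take a continuous increasing sequence $(\gamma_j)_{j\le\mu}$ from $0$ to $\gamma$, where $\mu=\operatorname{cf}\gamma<\lambda$. Take $N$ containing this sequence and $p$. We build an increasing chain of flat conditions $q_j\in P_{\gamma_j}\cap N$ with $q_j\le p|\gamma_j$. Given $q_j$, apply observation 1 at each coordinate, append $p|[\gamma_j,\gamma_{j+1})$, and use $(\mathrm a_{\gamma_{j+1}})$. This gives $q_{j+1}$ with domain containing $q_j^*$, and by elementarity it can be chosen in $N$. Take unions at limits. Then $q_\mu$ is a flat extension of $p$. This completes the induction.

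Since $\lambda^{<\lambda}=\lambda$, the $\Delta$-system lemma shows that among any $\lambda^+$ flat conditions, two agree on their common domain. Their union is a condition, by induction on the coordinate. So every $P_\gamma$ is $\lambda^+$-cc.

Each $P_\gamma$ has a dense subset of size at most $\lambda^{++}$. By GCH, there are at most $\lambda^{++}$ nice names for colourings over this subset. By the chain condition, every colouring in the final model appears at an earlier stage. The usual bookkeeping therefore lets the names $\dot c_\xi$ cover all colourings. ∎

*Proof of Theorem C.* Work in the extension given by Proposition 5.2. Cofinalities are preserved and $E$ is still stationary. Let $A$ have generators $x_\alpha$ for $\alpha<\lambda^+$ and $z_{\delta,n}$ for $\delta\in E$, $n<\omega$, with the linearly independent relations
$$t_{\delta,n}=z_{\delta,n}-2z_{\delta,n+1}+x_{\eta_\delta(n)}.$$

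Let $A_\alpha$ be generated by the $x_\gamma$ and $z_{\gamma,n}$ with $\gamma<\alpha$. For $\delta\in E$, the class of $z_{\delta,0}$ in $A/A_\delta$ is divisible by every power of $2$. It is nonzero, as shown by the homomorphism $A\to\mathbb Q$ that sends $z_{\delta,n}$ to $2^{-n}$ and all other generators to $0$. In particular $|A|=\lambda^+$. If $A$ were free, then $A/A_\delta$ would be free for club many $\delta$. So $A$ is not free, and it remains nonfree in ccc extensions because $E$ remains stationary.

Let $\varphi$ assign an element of $\mathbb Z^{(\lambda)}$ to each $t_{\delta,n}$. Since $|\mathbb Z^{(\lambda)}|=\lambda$, uniformization gives $f:\lambda^+\to\mathbb Z^{(\lambda)}$ and numbers $n_\delta$ such that $f(\eta_\delta(n))=\varphi(t_{\delta,n})$ for $n\ge n_\delta$. Put $\psi(x_\alpha)=f(\alpha)$, and put $\psi(z_{\delta,n})=0$ for $n\ge n_\delta$. For $n<n_\delta$, define by downward recursion
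$$\psi(z_{\delta,n})=\varphi(t_{\delta,n})+2\psi(z_{\delta,n+1})-f(\eta_\delta(n)).$$
Then $\psi$ extends $\varphi$. Hence $\operatorname{Ext}(A,\mathbb Z^{(\lambda)})=0$.

If $\kappa^{\aleph_0}=\lambda$, the completion of $\operatorname{Add}(\omega,\kappa)$ has size $\lambda$ and forces $2^{\aleph_0}=\lambda$. By Lemma 4.1 it forces that $A$ is Whitehead. ∎

By (4), the same nonfree group satisfies $\underline{\operatorname{Ext}}^1(\underline A,\underline{\mathbb Z})(S_\kappa)=0$. So both characterizations of freeness in Corollary B(1) can fail at $(\kappa^{\aleph_0})^+$.

## 6. Proof of Theorem D

*Proof of (1).* By Proposition 2.4, it suffices to show that the measure algebra of $2^\kappa$ forces $(*_\kappa)$. Here the countable support argument of [MS, BLS] applies.

Let $g\in2^\kappa$ be generic, and fix a solvable test system in $V[g]$. Assume that $X$ and $I$ are ordinals with $I\le\kappa$, and choose names as in Theorem 3.2. In $V$, for each $i$ choose a countable $J_i\subseteq\kappa$ that supports the names for $(\chi_m)_{m<\omega}$ and for all the data with first index $i$. Since $\kappa$ is uncountable, we can recursively choose pairwise disjoint sets
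$$C_i=\{\xi_{i,k}:k<\omega\}\subseteq\kappa\setminus J_i,$$
each enumerated without repetition.

Put $\varepsilon(i,k)=g(\xi_{i,k})$, and let $\psi$ solve (3). Fix a name $\dot\psi$ for it, and choose in $V$ a countable support $K_x$ for each $\dot\psi(x)$. The set $L(x)=\{i:C_i\cap K_x\neq\emptyset\}$ is countable.

Fix $i$, and put $V'=V[g|(\kappa\setminus C_i)]$. This model contains $(\chi_m)$, the data with first index $i$, and the restriction of $\psi$ to $\{x:i\notin L(x)\}$. Suppose only finitely many $x\in\bigcup_ks_{i,k}$ satisfy $i\in L(x)$. Then $\psi|\bigcup_ks_{i,k}\in V'$. Since $w_{i,k,k}\ne0$, the equations (3) determine $\varepsilon(i,k)$ recursively in $k$, so $g|C_i\in V'$. But $g|C_i$ is random over $V'$, a contradiction. ∎

For (2), recall *Chase's condition* on a group $A$. It says that all countable subgroups of $A$ are free, and that each lies in a countable subgroup $C$ such that all countable subgroups of $A/C$ are free. We use two known facts, both also used in [BLS, §§9–10].

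* There is a nonfree group of size $\aleph_1$ satisfying Chase's condition [E1, Theorem 7.3].
* In a group of size $\aleph_1$ satisfying Chase's condition, every $\omega_1$-sequence of finitely generated pure subgroups has an uncountable subsequence contained in one pure free subgroup [E1, proof of Lemma 7.5].

The next lemma adapts Shelah's argument from Martin's Axiom [S1] by using open sets of partial splittings as conditions.

**Lemma 6.1.** *Assume $\mathsf{MA}_{\omega_1}$. If $A$ has size $\aleph_1$ and satisfies Chase's condition, then $\operatorname{Ext}(A,H)=0$ for every Polish abelian group $H$.*

*Proof.* Represent an extension of $A$ by $H$ by a cocycle $c:A\times A\to H$. The splittings over a subgroup $C\le A$ correspond to the elements of
$$\Sigma(C)=\{\sigma\in H^C:\sigma(a+b)=\sigma(a)+\sigma(b)+c(a,b)\text{ for all }a,b\in C\}.$$
Give $\Sigma(C)$ the topology of pointwise convergence. If $C$ is free, then $\Sigma(C)$ is a coset of $\operatorname{Hom}(C,H)$, so it is homeomorphic to a power of $H$. In that case, restriction to a finitely generated pure subgroup of $C$ is continuous and onto, because such a subgroup is a direct summand. Also, since countable subgroups of $A$ are free, the pure closure of a finite subset of $A$ is finitely generated.

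Let $P$ consist of the pairs $(C,O)$, where $C$ is a finitely generated pure subgroup of $A$ and $O\subseteq\Sigma(C)$ is nonempty and open. Put $(C',O')\le(C,O)$ if $C\subseteq C'$ and every member of $O'$ restricts to a member of $O$.

The poset $P$ is ccc. Given $\aleph_1$ conditions, uncountably many have their subgroups inside one pure free subgroup $A'$. The space $\Sigma(A')$ is a product of separable spaces, so it is ccc. Hence the preimages in $\Sigma(A')$ of two of the open sets meet. These two conditions have a common extension on the pure closure of the sum of their subgroups.

Fix a complete compatible metric on $H$. For $a\in A$ and $n\ge1$, consider the conditions $(C,O)$ such that $a\in C$ and $O(a)=\{\sigma(a):\sigma\in O\}$ has diameter less than $1/n$. They form a dense set. Take a filter meeting these $\aleph_1$ dense sets.

For each $a$, the sets $O(a)$ coming from the filter form a Cauchy filter base. Let $\sigma^*(a)$ be its limit. Given $a,b\in A$, we can approximate $\sigma^*$ arbitrarily well at $a$, $b$ and $a+b$ simultaneously by a partial splitting. Continuity of addition gives $\sigma^*\in\Sigma(A)$, so the extension splits. ∎

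*Proof of (2).* Let $\mathbb B$ be the measure algebra of $2^\omega$. Then $\mathbb Z^{\mathbb B}$ is the group of measurable functions $2^\omega\to\mathbb Z$ modulo null sets. It is a Polish group when the distance between two functions is the measure of the set where they differ.

Let $A$ be a nonfree group of size $\aleph_1$ satisfying Chase's condition. By Lemmas 6.1 and 4.1, $\mathbb B$ forces that $A$ is Whitehead. Since $\mathbb B$ is ccc, $A$ remains nonfree [BLS, Lemma 6.2]. ∎
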